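# Template matching by M-estimation for every piecewise Hölder template

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Zheng studied M-estimators of the shift of a known template, assuming that its $L^2$ modulus of continuity is a prescribed power. We remove that assumption. For every piecewise Hölder template, of any exponent, we find the minimax rate and show that the M-estimator attains it. For every Hölder template we prove a Berry–Esseen bound and determine the exact asymptotic minimax risk. We also find the limit law for templates with jumps, which was previously only bounded between two distributions.

## 1. Introduction

We observe
$$Y_i=f(X_i-\theta)+Z_i,\qquad i=1,\dots,n.$$
The template $f$ is known, the $X_i$ are i.i.d. with density $\lambda$, and the $Z_i$ are i.i.d. and independent of the $X_i$. The M-estimator $\hat\theta_n$ minimises $t\mapsto\sum_i L(Y_i-f(X_i-t))$. Put
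$$\rho(h)=\|f(\cdot-h)-f\|_{L^2(\mathbb R)} .$$

### Known results

Arias-Castro and Zheng [1] prove the following.

* If $f$ is $\alpha$-Hölder and its $L^2$ modulus has order $|h|^\alpha$ *with the same* $\alpha$, then $\hat\theta_n$ attains the minimax rate $n^{-1/(2\alpha)}$ (their Theorem 4.5). If the rescaled modulus converges, there is a limit law (Theorem 4.11). Even a cusp $|x|^\alpha$ violates the hypothesis (Remark 4.6).
* If $f$ has jumps and is piecewise $\alpha$-Hölder with $\alpha\ge 1/2$, the rate is $1/n$. For $\alpha>1/2$, the error $n(\hat\theta_n-\theta)$ lies asymptotically between the extreme minimisers of a compound Poisson process (Theorem 4.13). They assert that it has no limit law.
* Efficiency results hold for Lipschitz templates.

Particular singularities, namely jumps and power cusps, have been treated in white noise [2, 3] and in regression [4, 5]. In threshold regression the criterion is piecewise constant in the threshold, and ties are broken by convention [6, 7].

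The general theories I know do not cover arbitrary templates.

* Estimators built from tests attain local entropy rates [8, 9], but minimum contrast estimators need not [10]. Prasadan and Neykov [11] characterise optimality of least squares for convex sets in Gaussian noise. A set of translates is not convex.
* The Gaussian approximations for maximisers in [12, 13] involve eigenvalue or correlation conditions that degenerate for neighbouring shifts.
* The asymptotic equivalence theorems [14, 15] require smoothness above $1/2$.

### What is new

1. The M-estimator is minimax rate-optimal in the loss $\rho$ for **every** piecewise Hölder template (Theorem 1). Neither the entropy integral nor the two-point bound used in [1] gives the right rate in general (Proposition 5).
2. For **every** Hölder template, the law of $\hat\theta_n$ is within $n^{-c}$, in Kolmogorov distance, of that of a white-noise maximum likelihood estimator (Theorem 2). No limit law is assumed to exist.
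3. For **every** Hölder template, we obtain the minimax risk up to an additive $n^{-c}$, and an estimator attaining it (Theorem 3).
4. With jumps there are three limit regimes (Theorem 4). In particular, a limit law does exist for every discontinuous piecewise Lipschitz template that is not a step function.

Our conditions on the design and the loss are in part stronger than those of [1]. We need a positive Hölder design density, a polynomial remainder in the expansion of the loss and, for least squares, all moments of the noise. Proposition 5 shows that no fixed number of moments suffices. On the other hand, we do not require symmetric noise, and Lipschitz losses need no moments.

## 2. Results

The following assumptions hold throughout. The exponents $\alpha,\beta,\gamma\in(0,1]$ are arbitrary.

**(T)** $f\neq0$ has compact support, and $f=g+\sum_{d\in\mathcal D}j_d\mathbf 1_{[d,\infty)}$. Here $g$ is $\alpha$-Hölder, $\mathcal D$ is finite and possibly empty, and $j_d\ne0$.

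**(D)** $\theta$ lies in a nondegenerate compact interval $\Theta$. The density $\lambda$ is bounded, and it is positive and $\beta$-Hölder on a neighbourhood of $\Theta+\operatorname{supp}f$.

**(L)** Let $\ell(z,u)=L(z+u)-L(z)$ and $m(u)=E\ell(Z,u)$. For $|u|,|v|\le2\|f\|_\infty$:

* $|\ell(z,u)-\ell(z,v)|\le\Psi(z)|u-v|$, where $\Psi(Z)$ has all moments;
* $m(u)>0$ for $u\ne0$, and $m(u)=\frac a2u^2+O(|u|^{2+\gamma})$ with $a>0$;
* $E(\ell(Z,u)-u\psi(Z))^2=O(|u|^{2+\gamma})$ for some $\psi$ with $b^2:=E\psi(Z)^2>0$.

Condition (L) covers the following cases:

* squared loss, with centred noise having all moments;
* absolute loss, with median zero and a density that is positive and Hölder at $0$;
* the Huber and Tukey losses, with a bounded, symmetric, strictly unimodal density;
* $L=-\log\phi$, for Gaussian, Laplace, logistic or Student noise with density $\phi$.

Put
$$\sigma^2=b^2/a^2,\qquad \kappa=\min(\alpha\gamma/600,\ \beta/400),$$
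and let $N$ be any number with $N=n/\sigma^2+O(1)$. The value of $\kappa$ is not optimised.

We minimise over a fixed compact interval $\mathcal I$ containing $\Theta$ in its interior. With jumps the infimum need not be attained. A *minimiser* therefore always means a minimiser of the lower semicontinuous envelope. This includes all ordinary minimisers, and $\hat\theta_n$ is any measurable choice.

### 2.1 Optimality

Let $\mathcal B(\varepsilon)=\{h\in[-1,1]:\rho(h)\le\varepsilon\}$, and let $V(\varepsilon)$ be its Lebesgue measure. Define
$$\varepsilon_*(n)=\sup\Big\{\varepsilon>0:\ n\varepsilon^2\le1+\log\frac{V(2\varepsilon)}{V(\varepsilon)}\Big\}.$$
Lower bounds use one more condition:

**(K)** $\mathrm{KL}(\operatorname{law}(Z+u)\,\|\,\operatorname{law}(Z))\le Cu^2$ for $|u|\le2\|f\|_\infty$.

Infima over $\vartheta$ run over all estimators, possibly randomised.

**Theorem 1.** There is a constant $K$ such that, for each $p\ge1$ and all large $n$,
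$$\sup_{\theta\in\Theta}E_\theta\,\rho(\hat\theta_n-\theta)^p\le C_p\,\varepsilon_*(n/K)^p .$$
Under (K), also
$$\inf_\vartheta\sup_{\theta\in\Theta}E_\theta\,\rho(\vartheta-\theta)^p\ge c_p\,\varepsilon_*(Kn)^p .$$

The loss $\rho(\hat\theta_n-\theta)$ is the $L^2$ distance between the fitted and true signals. In this loss, $\hat\theta_n$ is therefore always minimax up to constant factors in the risk and the sample size.

**Corollary.** Suppose that, for some $\nu>0$,
$$\rho(yh)\le Cy^\nu\rho(h)\quad\text{for }0<y\le1\text{ and small }h>0.\tag{P}$$
Let $r_n>0$ satisfy $n\rho(r_n)^2\asymp1$. Then $\sup_\Theta E_\theta|\hat\theta_n-\theta|^p\le C_pr_n^p$. Under (K), this is the minimax order.

### 2.2 Distribution and efficiency

Let $Q_\theta$ be the law of the white-noise observation
$$dY(x)=f(x-\theta)\sqrt{\lambda(x)}\,dx+N^{-1/2}dB(x).$$
Let $\tilde\theta_N$ be its maximum likelihood estimator over $\mathcal I$.

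**Theorem 2.** If $\mathcal D=\emptyset$, then
$$\sup_{\theta\in\Theta}\sup_{x\in\mathbb R}\big|P_\theta(\hat\theta_n\le x)-Q_\theta(\tilde\theta_N\le x)\big|\le Cn^{-3\kappa}.$$

Thus the loss and the noise enter only through $n/\sigma^2$. Relative efficiencies, measured in sample size, equal those of the classical location model for every Hölder template.

Let $\chi:[0,\infty)\to[0,1]$ be nondecreasing and left-continuous. It may depend on $n$; an example is $\chi(x)=\mathbf 1\{x>r_n\}$. Put
$$\mathcal R_n(\chi)=\inf_\vartheta\sup_{\theta\in\Theta}E_\theta\chi(|\vartheta-\theta|),$$
and let $\mathcal R^G_N(\chi)$ be the same quantity for $(Q_\theta)$.

Draw $M=\lfloor n^{25\kappa}\rfloor$ independent points $t_j$ from the density on $\mathcal I$ proportional to
$$\exp\Big\{-\frac a{b^2}\sum_iL(Y_i-f(X_i-t))\Big\}.$$
Let $\check\theta_n$ be the smallest minimiser of $\sum_j\chi(|t-t_j|)$ over $t\in[\min t_j,\max t_j]$.

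**Theorem 3.** If $\mathcal D=\emptyset$, then, uniformly in $\chi$,
$$\Big|\sup_{\theta\in\Theta}E_\theta\chi(|\check\theta_n-\theta|)-\mathcal R_N^G(\chi)\Big|\le Cn^{-3\kappa}.$$
Suppose also that $L=-\log\phi$, where $\phi$ is the noise density. Then $\sigma^{-2}$ equals the Fisher information $b^2$, and
$$|\mathcal R_n(\chi)-\mathcal R^G_N(\chi)|\le Cn^{-3\kappa}.$$

### 2.3 Limit laws

Put
$$D_\theta(s,t)=\int(g(x-s)-g(x-t))^2\lambda(x+\theta)\,dx,\qquad D_\theta(h)=D_\theta(0,h).$$
Let $B_H$ be standard two-sided fractional Brownian motion, with $B_1(t)=tB_1(1)$.

Independently, let $\mathcal P$ be a sum over $d\in\mathcal D$ of independent two-sided compound Poisson processes vanishing at $0$. The process for $d$ has rate $\lambda(\theta+d)$. Moving away from $0$, its jumps are distributed as $\ell(Z,j_d)$ on the right and as $\ell(Z,-j_d)$ on the left.

**Theorem 4.** Fix $\theta\in\Theta$. Suppose $D_\theta(h)$ is regularly varying as $h\downarrow0$, with index $2H\in(0,2]$.

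(i) If $\mathcal D=\emptyset$ or $D_\theta(h)/h\to\infty$, choose $r_n\to0$ with $ND_\theta(r_n)=1$. Then
$$(\hat\theta_n-\theta)/r_n\Rightarrow\operatorname{argmin}_t\{B_H(t)+|t|^{2H}/2\}.$$

(ii) If $\mathcal D\neq\emptyset$ and $D_\theta(h)/h\to s^2\sigma^2$ with $0<s<\infty$, then
$$n(\hat\theta_n-\theta)\Rightarrow\operatorname{argmin}_t\{\mathcal P(t)+sB_{1/2}(t)+s^2|t|/2\}.$$

(iii) If $\mathcal D\ne\emptyset$, $D_\theta(h)/h\to0$ and $\alpha>H-\frac12$, let $\mathcal M$ be the set of minimisers of $\mathcal P$. Then
$$n(\hat\theta_n-\theta)\Rightarrow\operatorname{argmin}_{t\in\mathcal M}B_H(t).$$

The limit in (i) is the one known for cusps. Part (iii) resolves the ambiguity in [1, Theorem 4.13] under regular variation. Its condition on $\alpha$ is automatic in that setting, where $\alpha>1/2$.

For example, suppose $f$ has jumps and $g$ is Lipschitz and nonconstant. Then $D_\theta(h)\sim h^2\int g'(x)^2\lambda(x+\theta)dx$, so $H=1$. The limit is **$\min\mathcal M$ or $\max\mathcal M$, chosen by an independent fair coin**.

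## 3. Preliminaries

Throughout, $n$ is large. Constants $c,C$ may depend on the model and on fixed exponents, but not on $n$ or $\theta$. Assumption (D) holds on an interval slightly larger than $\Theta$, and our estimates are uniform there. An event is *overwhelming* if it has probability $1-O(n^{-k})$ for every $k$.

We use three standard inequalities repeatedly.

* *Rosenthal.* For independent centred $\xi_i$ and $q\ge2$, $E|\sum\xi_i|^q\le C_q[(\sum E\xi_i^2)^{q/2}+\sum E|\xi_i|^q]$.
* *Sudakov–Fernique.* Increasing all increment variances of a centred Gaussian process cannot decrease its expected supremum.
* *Gaussian concentration.* If a Gaussian process has variances at most $v$, its supremum deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2v)}$.

Multiply $L$ by $a/b^2$, so that from now on $a=b^2=\sigma^{-2}$. Define
$$u_h(x)=f(x-\theta)-f(x-\theta-h),\qquad v_h(x)=g(x-\theta)-g(x-\theta-h),$$
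$$\mathbb L(h)=\sum_i\ell(Z_i,u_h(X_i)),\qquad \mathbb J(h)=\sum_i\ell(Z_i,(u_h-v_h)(X_i)),$$
$$\mathbb G_\theta(h)=\sqrt N\,W_\theta(h)+\tfrac N2D_\theta(h).$$
Here $W_\theta$ is a continuous centred Gaussian process, independent of the data, with $W_\theta(0)=0$ and increment variances $D_\theta(s,t)$.

The error $\hat h=\hat\theta_n-\theta$ minimises $\mathbb L$. If $\mathcal D=\emptyset$, then $\mathbb J=0$, and $\mathbb G_\theta$ is distributed as the negative log-likelihood ratio under $Q_\theta$.

Since $D_\theta(s,t)\le C|s-t|^{2\alpha}$, Dudley's bound and Gaussian concentration give
$$\Big\|\sup_{|s-t|\le y}|W_\theta(s)-W_\theta(t)|\Big\|_{L^q}\le C_qy^\alpha\qquad\text{for each fixed }t.\tag{1}$$

**Lemma 1.** The function $\rho$ is even, continuous and subadditive. Moreover:

(a) $c(|h|\wedge1)\le\rho(h)\le C|h|^{\alpha\wedge1/2}$, and $\|u_h\|_{L^2(\lambda)}\asymp\rho(h)$.

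(b) For small $s,t,y$, $\;D_\theta(s+y,t+y)=D_{\theta+y}(s,t)=(1+O(|y|^\beta))D_\theta(s,t)$.

(c) For small $s,t$, $\;\rho(s-t)^2\asymp D_\theta(s,t)+|s-t|\mathbf 1\{\mathcal D\ne\emptyset\}$.

*Proof.* Translation acts continuously and isometrically on $L^2$, which gives the first sentence.

For $k=\lceil\operatorname{diam}(\operatorname{supp}f)/|h|\rceil$ we have $k\rho(h)\ge\rho(kh)=\sqrt2\|f\|_2$. This is the lower bound in (a). The upper bound follows from (T).

For small $h$, the function $u_h$ is supported where $\lambda\asymp1$. For other $h$, use boundedness of $u_h$ and
$$\rho(h)^2/2=\int u_h(x)f(x-\theta)\,dx\le C\|u_h\|_{L^2(\lambda)}.$$
This completes (a).

The function $g$ is locally constant off $\operatorname{supp}f$. So $v_s-v_t$ is supported where $\lambda\asymp1$ and $\lambda$ is Hölder. This gives (b) and $D_\theta(s,t)\asymp\|v_{s-t}\|_2^2$.

If $\mathcal D\ne\emptyset$ and $h$ is small, then $\|u_h-v_h\|_2^2\asymp|h|$. Also $|u_h|\ge|j_d|/2$ on an interval of length $|h|$. The triangle inequality now gives (c). ∎

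By (a), $V(n^{-1/2})\ge n^{-C}$. Hence
$$1/n\le\varepsilon_*(n)^2\le C(\log n)/n.\tag{2}$$

**Lemma 2.** For every $\tau>0$, with overwhelming probability,
$$cn\rho(h)^2-n^\tau\le\mathbb L(h)\le Cn\rho(h)^2+n^\tau\quad\text{for all }h\in\mathcal I-\theta.$$
If $\mathcal D=\emptyset$, the same holds for $\mathbb G_\theta$.

*Proof.* By (L), $m(u)\asymp u^2$, so $E\mathbb L(h)\asymp n\rho(h)^2$. Each summand has $q$-th absolute moment at most $C_q\rho(h)^2$ for $q\ge2$. Rosenthal's inequality gives
$$\|\mathbb L(h)-E\mathbb L(h)\|_{L^q}\le C_q(1+\sqrt n\rho(h)).$$

Take a grid of mesh $n^{-k}$, where $k=6/\alpha$. The oscillation of $\mathbb L$ on one cell is at most
$$C\sum_i\Psi(Z_i)\big(n^{-k\alpha}+\mathbf 1\{X_i\in F\}\big),$$
where the set $F$ has Lebesgue measure at most $Cn^{-k}$. This bound has bounded $L^q$ norm for every $q$. The function $n\rho^2$ also varies by $O(1)$ on a cell.

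Apply Markov's inequality with large $q$ and a union bound over the grid. Then use $n^{\tau/3}\sqrt n\rho\le\epsilon n\rho^2+n^{2\tau/3}/\epsilon$ with a small $\epsilon$. For $\mathbb G_\theta$, argue in the same way with Gaussian moments and (1). ∎

Fix
$$T=\{h:n\rho(h)^2<n^{2\kappa}\},\qquad\eta=n^{-20\kappa}.$$
Then $T\subset[-n^{-1/3},n^{-1/3}]$. If there are jumps, $\sup_T|h|\le Cn^{2\kappa-1}$.

By Lemma 2, $\hat h\in T$ with overwhelming probability. The same holds for $\tilde\theta_N-\theta$ when $\mathcal D=\emptyset$. A polynomial grid in $T$, together with (1), gives
$$E\sup_T\sqrt N\,W_\theta\le Cn^\kappa\sqrt{\log n}\le Cn^{2\kappa}.\tag{3}$$

## 4. Comparison with a Gaussian process

The next lemma is Lindeberg's method for Gibbs averages, in the manner of [16, 17].

**Lemma 3.** Let $\mu$ be a finite nonzero Borel measure on a subset of a Euclidean space, and let $0\le\varphi\le1$ be measurable. Put
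$$\Phi(x)=\frac{\int\varphi e^{-x}d\mu}{\int e^{-x}d\mu}.$$
Let $\xi_i,\zeta_i$ be independent random functions with bounded continuous paths. Then $|E\Phi(\sum\xi_i)-E\Phi(\sum\zeta_i)|$ is at most an absolute constant times
$$\begin{aligned}\sum_i\Big\{&\sup_s|E\xi_i(s)-E\zeta_i(s)|+\sup_{s,t}|E\xi_i(s)\xi_i(t)-E\zeta_i(s)\zeta_i(t)|\\&+\sup_sE(|\xi_i(s)|^3+|\zeta_i(s)|^3)+P(\|\xi_i\|_\infty>1)+P(\|\zeta_i\|_\infty>1)\Big\}.\end{aligned}$$

*Proof.* Write $\langle\cdot\rangle_x$ for averaging with weight $e^{-x}d\mu$. Up to sign, the $k$-th derivative of $y\mapsto\Phi(x+y\xi)$ is the joint cumulant of $\varphi$ and $k$ copies of $\xi$. For $k\le3$ it is bounded by $C\langle|\xi|^k\rangle_{x+y\xi}$.

At $y=0$, the first two derivatives have the form $\int\xi\,d\nu_1$ and $\iint\xi(s)\xi(t)\,d\nu_2$. The signed measures $\nu_1,\nu_2$ depend only on $x$ and have total variation at most $C$.

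Consider the remainder in the second-order expansion of $\Phi(x+\xi)$. If $\|\xi\|_\infty\le1$, the normalised weights change by a factor at most $e^2$, so the remainder is at most $C\langle|\xi|^3\rangle_x$. Otherwise it is at most
$$1+C\langle|\xi|\rangle_x+C\langle\xi^2\rangle_x\le C(1+\langle|\xi|^3\rangle_x).$$

Take $x=\sum_{j<i}\xi_j+\sum_{j>i}\zeta_j$, which is independent of $\xi_i$ and $\zeta_i$. Compare the two expansions, take expectations and sum over $i$. ∎

**Lemma 4.** Let the data have law $P_\theta$. Let $|\theta-\theta'|\le n^{-1/4}$ and $\mathbb G=\mathbb G_{\theta'}$.

(a) For every $A\subset T$,
$$P\big(\inf_A\mathbb L=\inf_T\mathbb L\big)\le P\big(\inf_A(\mathbb J+\mathbb G)\le\inf_T(\mathbb J+\mathbb G)+\eta\big)+C\eta.$$
If $\mathcal D=\emptyset$, this also holds with $\mathbb G_\theta$ in place of $\mathbb L$.

(b) Let $\mathcal D=\emptyset$. Draw $M$ points from the density proportional to $e^{-\mathbb L}$ on $\mathcal I-\theta$, and $M$ points from that proportional to $e^{-\mathbb G}$ on $\mathcal I-\theta'$. The unconditional laws of the two $M$-tuples are within $C\eta$ in total variation.

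*Proof.* **Step 1: moments.** Write $\mathbb G=\sum_{i\le n}\zeta_i$, where the $\zeta_i$ are independent copies of $\sqrt{N/n}\,W_{\theta'}+\frac N{2n}D_{\theta'}$. Put $\xi_i^0(h)=\ell(Z_i,v_h(X_i))$.

On $T$ we have $\|v_h\|_\infty\le\omega:=Cn^{-\alpha/3}$ and $nD_\theta(h)\le Cn^{2\kappa}$. For $|v|,|v'|\le\omega$, condition (L) gives
$$m(v)=\frac{v^2}{2\sigma^2}(1+O(\omega^\gamma)),\qquad E\,\ell(Z,v)\ell(Z,v')=\frac{vv'}{\sigma^2}(1+O(\omega^{\gamma/2})).$$
Integrate over $X$, and use Cauchy–Schwarz and Lemma 1(b). For $s,t\in T$ we obtain
$$n|E\xi_i^0(s)-E\zeta_i(s)|+n|E\xi_i^0(s)\xi_i^0(t)-E\zeta_i(s)\zeta_i(t)|\le Cn^{2\kappa}(\omega^{\gamma/2}+n^{-\beta/4}+n^{2\kappa-1}),$$
$$nE(|\xi_i^0(s)|^3+|\zeta_i(s)|^3)\le Cn^{2\kappa}(\omega+n^{\kappa-1/2}).$$
Both bounds are at most $Cn^{-98\kappa}$. By (L) and (1), $\sup_T|\xi_i^0|$ and $\sup_T|\zeta_i|$ have $L^q$ norm at most $C_q\omega$. They are therefore below $1/M$ with overwhelming probability.

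**Step 2: jumps.** Let $U$ be the set of points within $\sup_T|h|$ of $\theta+\mathcal D$, and let $S=\{i:X_i\in U\}$. Then $E|S|\le Cn^{2\kappa}$. Let $\mathcal F$ be the $\sigma$-field generated by $S$ and $(X_i,Z_i)_{i\in S}$. Put $\xi_i=\xi_i^0\mathbf 1\{i\notin S\}$.

Given $\mathcal F$, the process $\mathbb J$ is fixed on $T$, and the $\xi_i$ are independent. The integrands in $x$ that define the moments in Step 1 are $O(\omega^2)$. So passing to the conditional moments of the $\xi_i$ changes the sums over $i$ by at most $C\omega^2(E|S|+|S|)$. This has mean at most $Cn^{-98\kappa}$.

Also
$$\sup_T\Big|\mathbb L-\mathbb J-\sum_i\xi_i\Big|\le\omega\sum_{i\in S}\Psi(Z_i).\tag{4}$$
By Markov's inequality, this exceeds $\eta/10$ with probability at most $C\eta$.

We will apply Lemma 3 conditionally on $\mathcal F$, replacing each $\xi_i$ and $\zeta_i$ by a sum of $M$ of its values. After averaging, the error is at most $CM^3n^{-98\kappa}\le C\eta$.

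**Step 3: proof of (a).** Partition $T$ into polynomially many cells $T_k$, and choose $h_k\in T_k$. Make the cells so small that $\sum\xi_i$ and $\mathbb G$ oscillate by at most $1/n$ on each, with overwhelming probability. Put
$$F_A(x)=-\frac1M\log\sum_{k:A\cap T_k\neq\emptyset}\exp\Big\{-M\big(\inf_{A\cap T_k}\mathbb J+x(h_k)\big)\Big\}.$$
On that event, for both processes $x$,
$$F_A(x)=\inf_A(\mathbb J+x)+O(M^{-1}\log n),$$
and the error is $o(\eta)$.

The function
$$\Phi(x)=\big[1+\exp\{M(F_A(x)-F_T(x)-\eta/2)\}\big]^{-1}$$
is a Gibbs average in $Mx$, as in Lemma 3. Its index set is the disjoint union of the cells meeting $A$ and all the cells.

Outside events of probability $O(\eta)$, two implications hold.

* If $\inf_A\mathbb L=\inf_T\mathbb L$, then $\Phi(\sum\xi_i)\ge1-e^{-M\eta/4}$.
* If $\inf_A(\mathbb J+\mathbb G)>\inf_T(\mathbb J+\mathbb G)+\eta$, then $\Phi(\mathbb G)\le e^{-M\eta/4}$.

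Since $M\eta\asymp n^{5\kappa}$, Lemma 3 proves (a). For $\mathbb G_\theta$, take its Gaussian summands as the $\xi_i$. They satisfy the bounds of Step 1.

**Step 4: proof of (b).** Apply Lemma 2 with $\tau=\kappa$, and recall that $V(n^{-1/2})\ge n^{-C}$. With overwhelming probability, both densities put mass at most $e^{-cn^{2\kappa}}$ outside $T$.

Now apply Lemma 3 on $T^M$ with Lebesgue measure. The summands are $\sum_{j\le M}\xi_i(h_j)$ and $\sum_{j\le M}\zeta_i(h_j)$, and $\varphi$ is the indicator of an arbitrary Borel set. ∎

## 5. Proof of Theorem 1 and its corollary

We compare the minimum of the criterion over a distant ball with its minimum over a ball around the truth. The Gaussian widths of the two balls may be large, but they cancel by approximate translation invariance. Differences of local widths also underlie the results for convex sets in [11].

### Upper bound

Write $\mathbb J+\mathbb G_\theta=\mu+\mathbb J^\circ+G$, where $\mu$ is the mean function, $\mathbb J^\circ=\mathbb J-E\mathbb J$ and $G=\sqrt NW_\theta$. By Lemma 1(c), $\mu(h)\asymp n\rho(h)^2$ for small $h$.

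Let $K_0$ be a large power of $2$. For $\varepsilon>\varepsilon_*(n/K)$, consider a nonempty shell
$$A_\varepsilon=\{h\in T:K_0\varepsilon<\rho(h)\le2K_0\varepsilon\}.$$
Note that $n\varepsilon^2\ge1$. Put $\mathcal B=\mathcal B(2\varepsilon)$, which is contained in $T$.

Take a maximal subset of $A_\varepsilon$ whose mutual $\rho$-distances exceed $2\varepsilon$. For $t$ in this subset, the translates $t+\mathcal B$ cover $A_\varepsilon$. The sets $t+\mathcal B(\varepsilon)$ are disjoint and lie in $\mathcal B(4K_0\varepsilon)$. Applying the definition of $\varepsilon_*$ at $\varepsilon,2\varepsilon,\dots,2K_0\varepsilon$ bounds their number by
$$V(4K_0\varepsilon)/V(\varepsilon)\le\exp(6K_0^2n\varepsilon^2/K).\tag{5}$$

Choose $K_0$, independently of $K$, so that $\inf_{t+\mathcal B}\mu-\sup_{\mathcal B}\mu\ge4n\varepsilon^2$ for all such $t$. Suppose that
$$\inf_{A_\varepsilon}(\mathbb J+\mathbb G_\theta)\le\inf_T(\mathbb J+\mathbb G_\theta)+\eta.\tag{6}$$
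Since $\mathcal B\subset T$ and $\eta\le n\varepsilon^2$, at least one of the following holds:
$$\Gamma_t:=\inf_{\mathcal B}G-\inf_{t+\mathcal B}G\ge2n\varepsilon^2\ \text{ for some }t,\qquad\text{or}\qquad\sup_{\mathcal B(4K_0\varepsilon)}|\mathbb J^\circ|\ge n\varepsilon^2/2.$$

*The Gaussian term.* By symmetry, Lemma 1(b), Sudakov–Fernique and (3),
$$E\Gamma_t=E\sup_{t+\mathcal B}G-E\sup_{\mathcal B}G\le C|t|^\beta E\sup_{\mathcal B}G\le Cn^{2\kappa-\beta/3}\le1.$$
On both balls, $\operatorname{Var}G\le Cn\varepsilon^2$. Gaussian concentration gives $P(\Gamma_t\ge2n\varepsilon^2)\le4e^{-cn\varepsilon^2}$, with $c$ independent of $K$. For $K$ large, (5) bounds the probability of the union over $t$ by $4e^{-cn\varepsilon^2/2}$.

*The jump term.* If $\mathcal D\ne\emptyset$, then $\mathcal B(4K_0\varepsilon)\subset[-y,y]$ with $y=C\varepsilon^2$. On either side of $0$, each summand of $\mathbb J$ switches at most once from zero to a fixed value. After symmetrisation, and given the data, the process therefore consists of partial sums of independent symmetric variables. Lévy's maximal inequality and Rosenthal's inequality give
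$$\Big\|\sup_{|h|\le y}|\mathbb J^\circ(h)|\Big\|_{L^q}\le C_q\sqrt{n\varepsilon^2}.$$

Hence (6) has probability at most $C_q(n\varepsilon^2)^{-q/2}$. Apply Lemma 4(a) to the open set $\{h\in T:\rho(h)>x\}$, and sum over the shells with $\varepsilon=2^jx/K_0$, $j\ge0$. This gives
$$P(\rho(\hat h)>x)\le C_q(nx^2)^{-q/2}+C\eta\qquad\text{for }x>K_0\,\varepsilon_*(n/K).$$

By Lemma 2, $\rho(\hat h)\le n^{\kappa/p-1/2}$ with overwhelming probability. Integrating the tail bound up to that level, with $q=2p$, yields
$$E\rho(\hat h)^p\le C\varepsilon_*(n/K)^p+Cn^{-p/2}(1+\eta n^\kappa).$$
With (2), this is the upper bound.

### Lower bound

By (K) and Lemma 1, $\mathrm{KL}(P_{\theta+h}\|P_\theta)\le Cn\rho(h)^2$. Two points at $\rho$-distance $n^{-1/2}$ therefore give the lower bound $cn^{-p/2}$.

Choose $\varepsilon\ge\varepsilon_*(Kn)/2$ with $Kn\varepsilon^2\le1+\log(V(2\varepsilon)/V(\varepsilon))$. By the two-point bound we may assume $n\varepsilon^2\ge1$.

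Let $\theta$ be uniform on $\theta_0+\mathcal B(2\varepsilon)$, where $\theta_0$ is the midpoint of $\Theta$. This set lies in $\Theta$ by (2). The mutual information between $\theta$ and the data is at most $Cn\varepsilon^2$.

If $\vartheta$ were independent of $\theta$, the event $\rho(\vartheta-\theta)\le\varepsilon$ would have probability at most $V(\varepsilon)/V(2\varepsilon)$. Data processing, as in Fano's inequality, gives
$$P(\rho(\vartheta-\theta)\le\varepsilon)\le\frac{Cn\varepsilon^2+\log2}{\log(V(2\varepsilon)/V(\varepsilon))}\le\frac{C+1}{K-1}\le\frac12$$
for $K$ large. The risk is thus at least $\varepsilon^p/2$. ∎

### The corollary

For small $\varepsilon$, let $h=\max\mathcal B(2\varepsilon)$. By (P), $[-ch,ch]\subset\mathcal B(\varepsilon)$. So $V(2\varepsilon)\le CV(\varepsilon)$, and $\varepsilon_*(n)\asymp n^{-1/2}$.

Condition (P) also gives $|h|/r_n\le1+C(\sqrt n\rho(h))^{1/\nu}$ on $T$. Since $\hat h\in T$ with overwhelming probability and $r_n\ge n^{-C}$, Theorem 1 gives the upper bound. The two points $\theta_0$ and $\theta_0+r_n$ give the lower bound. ∎

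## 6. Proof of Theorem 2

We need to know that near-minimisers of a Gaussian process are close together. Bounds of this kind are known: see Ota [18] for sharp versions, and [19] for the perturbation idea. We prove the version we use.

**Lemma 5.** Let $G$ be a centred Gaussian process with bounded continuous paths on a subset of $\mathbb R$, and let $\mu$ be a bounded, piecewise continuous function. Let $\Delta$ be the diameter of the set
$$\{G+\mu\le\inf(G+\mu)+\epsilon\}$$
in the metric $\|G(s)-G(t)\|_{L^2}$. Then
$$P(\Delta>\delta)\le4\pi\epsilon\,\delta^{-2}\,E\sup G .$$

*Proof.* By symmetry we may treat maximisers. Put $F(x)=\sup(x+\mu)$, and let $G'$ be an independent copy of $G$. For $y>0$,
$$EF(G+yG')=EF(\sqrt{1+y^2}\,G)\le EF(G)+\tfrac{y^2}2E\sup G.$$

Given $G$, the mean of $F(G+yG')-F(G)$ is nonnegative, by Jensen's inequality. If $\Delta>\delta$, restricting the supremum to two near-maximisers at distance more than $\delta$ shows that this mean is at least $y\delta/\sqrt{2\pi}-\epsilon$. Take $y=2\sqrt{2\pi}\,\epsilon/\delta$. ∎

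Put $\delta=n^{-6\kappa}$. Choose $C_1$ so that $\sqrt n\rho(s-t)\le C_1\sqrt{ND_{\theta'}(s,t)}$ on $T$, and let
$$r=\max\{h:\sqrt n\rho(h)\le C_1\delta\}.$$
Then $0<r\le C\delta n^{-1/2}$.

By Lemma 5 and (3), all $2\eta$-minimisers of $\mathbb G_{\theta'}$ on $T$ lie within $r$ of each other, except with probability $C\eta n^{2\kappa}\delta^{-2}=C\delta$. Write $A^r$ for the closed $r$-neighbourhood of an interval $A$. For $|\theta-\theta'|\le n^{-1/4}$, Lemmas 2 and 4(a) give
$$\max\big\{P_\theta(\hat\theta_n-\theta\in A),\,Q_\theta(\tilde\theta_N-\theta\in A)\big\}\le Q_{\theta'}(\tilde\theta_N-\theta'\in A^r)+C\delta.\tag{7}$$

It remains to show that intervals of length $r$ carry little mass. Let $A$ be such an interval. Put $\theta_k=\theta+4kr$ for $1\le k\le k_1=\lfloor\delta^{-1/2}\rfloor$. By subadditivity,
$$\|Q_{\theta_k}-Q_\theta\|_{\rm TV}\le C\sqrt n\rho(4kr)\le Ck_1\delta.$$
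Applying (7) with $\theta'=\theta_k$ gives
$$Q_\theta(\tilde\theta_N-\theta\in A)\le Q_\theta(\tilde\theta_N\in\theta_k+A^r)+Ck_1\delta.$$
The sets $\theta_k+A^r$ are disjoint. Averaging over $k$ bounds the left side by $1/k_1+Ck_1\delta\le Cn^{-3\kappa}$.

Finally, apply (7) with $\theta'=\theta$ to the intervals $(-\infty,x-\theta]$ and $(x-\theta,\infty)$. ∎

## 7. Proof of Theorem 3

Define $\check\theta_n$ in the white-noise model too, by drawing the $t_j$ from the normalised likelihood. Let $R_P$ and $R_Q$ be its risk functions in the two models.

The estimator is a translation-equivariant function of the draws. So Lemma 4(b) gives
$$|R_P(\theta)-R_Q(\theta')|\le C\eta\qquad\text{for }|\theta-\theta'|\le n^{-1/4}.\tag{8}$$
In particular, each risk function varies by at most $C\eta$ on an interval $\Theta_0\subset\Theta$ of length $n^{-1/4}$.

Consider either model, and suppose that the law $\Pi$ of the draws is the normalised likelihood. Give $\theta$ the uniform prior on $\Theta_0$. The posterior is $\Pi(\cdot\mid\Theta_0)$, at total variation distance $\Pi(\Theta_0^c)$ from $\Pi$. By Step 4 of Lemma 4, $\Pi$ concentrates within $n^{-1/3}$ of $\theta$. Averaging over the prior gives $E\Pi(\Theta_0^c)\le Cn^{-1/12}$.

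Each function $s\mapsto\chi(|t-s|)$ is a mixture of indicators of complements of intervals. The Dvoretzky–Kiefer–Wolfowitz inequality therefore gives
$$E\sup_t\Big|\frac1M\sum_j\chi(|t-t_j|)-\int\chi(|t-s|)\,\Pi(ds)\Big|\le CM^{-1/2}.$$

Since $\chi$ is monotone, $\check\theta_n$ minimises the empirical average over all real $t$. Its Bayes risk is thus within $Cn^{-3\kappa}$ of the optimal Bayes risk, which is at most the minimax risk. Its risk function is nearly constant on $\Theta_0$, and $\Theta_0$ is arbitrary. Hence its maximal risk is within $Cn^{-3\kappa}$ of the minimax risk.

Applying this conclusion to $(Q_\theta)$ and using (8) proves the first claim.

The second claim follows by applying it to $(P_\theta)$, once we show that $a=b^2$ holds for $L=-\log\phi$ without rescaling. Since $Ee^{-\ell(Z,u)}=1$, we have $m(u)=E(e^{-\ell}-1+\ell)$. Divide by $u^2$ and use Fatou's lemma to get $a\ge b^2$.

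Conversely, the inequality $(x-y)\log(x/y)\le\frac{x+y}2\log^2(x/y)$ gives
$$m(u)+m(-u)\le\tfrac12\big(E\ell(Z,u)^2+E\ell(Z,-u)^2\big).$$
So $a\le b^2$. ∎

## 8. Proof of Theorem 4

Take $r_n=1/n$ in (ii) and (iii), and put $s_n^2=ND_\theta(r_n)$. Then $s_n\to s$, where $s=1$ in (i) and $s=0$ in (iii).

In all cases $n\rho(r_n)^2\asymp1$. Potter's bounds for regularly varying functions, with Lemma 1(c), give (P). So $\hat h/r_n$ is tight, by the corollary. Moreover,
$$r_n^\alpha/s_n\to0.\tag{9}$$
In (iii), this holds because $s_n=n^{1/2-H+o(1)}$ and $\alpha>H-\frac12$.

Fix $R>0$. Define $U,S,\mathcal F,\xi_i$ as in Step 2 of Lemma 4, with $[-Rr_n,Rr_n]$ in place of $T$.

**The jump part.** In (i), either $U$ is empty or $nr_n\to0$. So $S$ is empty with probability tending to one, and in this case we set $\mathcal P=0$.

In (ii) and (iii), $|S|$ is asymptotically Poisson. The density of the rescaled points $n(X_i-\theta-d)$, $i\in S$, converges because $\lambda$ is continuous. Thus in all cases $\mathbb J(r_n\cdot)$ converges to $\mathcal P$ in total variation on $[-R,R]$.

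As in (4), and using (9), uniformly for $|t|\le R$,
$$\mathbb L(r_nt)=\mathbb J(r_nt)+s_n\big(\Xi_n(t)+o_P(1)\big),\qquad\Xi_n(t)=s_n^{-1}\sum_i\xi_i(r_nt).$$

**The continuous part.** Condition on $\mathcal F$, with $|S|$ bounded. By Lemma 1(b) and regular variation,
$$D_\theta(r_nt,r_nt')/D_\theta(r_n)\to|t-t'|^{2H}$$
uniformly on $[-R,R]^2$. The ratio is at most $C|t-t'|^H$, by Potter's bounds.

Conditioning changes the summed first and second moments of the $\xi_i$ by $O(r_n^{2\alpha})=o(s_n^2)$. The expansions in Step 1 of Lemma 4 then show that the mean of $\Xi_n$ tends uniformly to $s|t|^{2H}/2$, and that its covariance tends to that of $B_H$.

The third absolute moments of the summands of $\Xi_n(t)$ add up to $O(r_n^\alpha/s_n)$, which tends to $0$. Lyapunov's theorem gives convergence of the finite-dimensional laws.

Rosenthal's inequality bounds the $q$-th absolute moment of a centred increment by
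$$C_q\big(|t-t'|^{Hq/2}+|t-t'|^{H+\alpha(q-2)}(r_n^\alpha/s_n)^{q-2}\big).$$
For large $q$, Kolmogorov's criterion gives tightness. So $\Xi_n$ converges conditionally, in $C[-R,R]$, to $\Xi(t)=B_H(t)+s|t|^{2H}/2$.

For each $n$ we can therefore realise independent copies of $\mathcal P$ and $\Xi$ on an enlarged space so that
$$\sup_{|t|\le R}\big|\mathbb L(r_nt)-\mathcal P(t)-s_n\Xi(t)\big|=o_P(s_n).\tag{10}$$
The same bound holds for the lower semicontinuous envelopes.

**The minimisers.** Apply Lemma 5 conditionally on $\mathcal P$, and let $\epsilon\downarrow0$. If $s>0$, this shows that $\mathcal P+s\Xi$ has an almost surely unique minimiser on $[-R,R]$. By (10), the minimisers of $\mathbb L(r_n\cdot)$ on that interval converge to it in probability.

If $s=0$, note that $\mathcal P$ takes finitely many values on $[-R,R]$. By (10), with probability tending to one, every minimiser of $\mathbb L(r_n\cdot)$ minimises $\mathcal P$ there. Within that set of minimisers, it also minimises $B_H$ up to $o_P(1)$. The minimiser of $B_H$ on this compact set is almost surely unique, again by Lemma 5. So convergence follows in this case too.

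Finally, the jumps of $\mathcal P$ have positive mean, and $B_H(t)=o(|t|^{2H})$ almost surely. So $\mathcal P+s\Xi\to\infty$ as $|t|\to\infty$. Together with the tightness of $\hat h/r_n$, this allows us to let $R\to\infty$. ∎

## 9. A template with oscillating risk

Fix $0<\alpha<1/2$. Put $w_0=1$ and $w_{k+1}=2^{-1/w_k}$, and let
$$f(x)=\sum_{k\ge0}w_k^\alpha\,(1-|x|/w_k)_+ .$$
This template is $\alpha$-Hölder, because $\sum_kw_k^\alpha\min(|h|/w_k,1)\le C|h|^\alpha$. Take $\Theta=[-1,1]$ and $\lambda$ uniform on $[-3,3]$.

**Proposition 5.**

(a) Assume (L) and (K). Along one sequence of sample sizes, both the minimax risk and the risk of $\hat\theta_n$ in the loss $\rho^2$ have order $(\log n)/n$. Along another, both have order $1/n$.

(b) Now drop (L), and let the noise be Student with $p>2$ degrees of freedom, where $\alpha<1/(2p)$. Along a sequence of sample sizes, least squares satisfies $P_0(\rho(\hat\theta_n)\ge n^{-1/2+c})\to1$ for some $c>0$. The Huber estimator has $\rho$-error $O_P(\sqrt{(\log n)/n})$.

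*Proof.* (a) The $k$-th summand has modulus $\rho_k(h)\asymp w_k^{\alpha+1/2}\min(|h|/w_k,1)$. All summands have nonnegative Fourier transforms, so $\max_k\rho_k\le\rho\le\sum_k\rho_k$.

Fix a large $k$. Put $w=w_k$, $e_k=w^{\alpha+1/2}$ and $A=w_{k-1}^{\alpha-1/2}$, which is a power of $\log_2(1/w)$. Then
$$\rho(h)\asymp A|h|+e_k\min(|h|/w,1)\qquad\text{for }w^2\le|h|\le w_{k-1}.$$
For larger $|h|$, we have $\rho(h)\ge cw_{k-1}$. It follows that
$$V(ce_k)\le2w,\qquad V(\varepsilon)\asymp\varepsilon/A\quad\text{for }Ce_k\le\varepsilon\le w^{1/4}.$$

Thus $\log(V(2\varepsilon)/V(\varepsilon))$ has order $\log(1/w)$ at some $\varepsilon\asymp e_k$, and it is bounded for $Ce_k\le\varepsilon\le w^{1/4}/2$. Apply Theorem 1 and (2), first with $n=\lfloor c'e_k^{-2}\log(1/w)\rfloor$ for a small $c'$, and then with $n=\lfloor e_k^{-2}\rfloor$.

(b) Take $L(z)=z^2$, $n=1/w_k$ and $\theta=0$. Split $f=f_1+f_2$ into the summands with index below $k$ and the rest. Then $f_1$ has Lipschitz constant $O(\log n)$. The function $f_2\ge0$ is supported on $[-1/n,1/n]$, and $\max f_2=f_2(0)\asymp n^{-\alpha}$.

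With probability tending to one, every interval of length $2/n$ contains at most $\log n$ design points. Let $y=n^{-1/2+\tau}$, where $0<2\tau<1/(2p)-\alpha$. Then
$$\sup_{|h|\le y}\Big|\sum_iZ_i(f_1(X_i)-f_1(X_i-h))\Big|\le\int_{-y}^y\Big|\sum_iZ_if_1'(X_i-t)\Big|\,dt=O_P(n^\tau\log n).$$
Also $\sum_iZ_if_2(X_i)=O_P(1)$ and $\sup_{|h|\le y}\sum_iu_h(X_i)^2=O_P(n^{2\tau}\log^2n)$. So, uniformly for $|h|\le y$,
$$\mathbb L(h)=-2\sum_iZ_if_2(X_i-h)+O_P(n^{2\tau}\log^2n).$$

The largest $|Z_i|$ with $|X_i|\le2y$ is $O_P((ny)^{1/p})$. So the sum is uniformly $O_P(n^{-\alpha}(ny)^{1/p}\log n)$.

Conversely, let $h$ be the design point in $[-y,y]$ with the largest $Z_i$. This value has exact order $(ny)^{1/p}$ in probability. Given the design and the index and positive value of this maximum, the negative parts of the other errors have bounded means. They therefore reduce the sum by only $O_P(n^{-\alpha}\log n)$. Hence
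$$\min_{|h|\le y}\mathbb L(h)=-n^{(1/2+\tau)/p-\alpha+o_P(1)}.$$

The exponent increases strictly with $\tau$. Comparing $\tau$ with $\tau/2$ shows that $|\hat\theta_n|>n^{-1/2+\tau/2}$ with probability tending to one. Lemma 1(a) converts this into the claim for $\rho$. The Huber bound follows from Theorem 1 and (2). ∎

Along the first sequence in (a), the two-point lower bound $1/n$ is not sharp. Along the second, $\mathcal B(Cn^{-1/2})$ needs at least $n^c$ balls of radius $cn^{-1/2}$ to cover it. The usual entropy-integral bound then gives at best $\sqrt{\log n}/n$, while Theorem 1 gives the true order $1/n$.
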